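\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\hU}{\widehat{\mathbf{U}}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\qf}[1]{\langle #1\rangle}

\title{Algebras Associated with Partial Flags over a Finite Field
and the Quantum Affine Algebras $U_q(\hsl_n)$}
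\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the algebra $\cH$ generated by the incidence algebra of a subspace
lattice over $\mathbb{F}_q$ and the projections determined by an arbitrary
partial flag. We give an explicit homomorphism from $U_{q^{1/2}}(\hsl_2)$ to
$\cH$ under which every irreducible $\cH$-module is an irreducible tensor
product of evaluation modules, and we classify these modules with their
multiplicities. This proves a conjecture of Watanabe, who treated a single
subspace and a full flag. We then replace subspaces by $n$-step chains and
$\hsl_2$ by $\hsl_n$, and determine all $n$ and all flags for which such a
homomorphism exists. They are exactly those for which the associated triple
flag variety has finite type.
\end{abstract}

\section{Introduction}

The subspaces of a finite vector space, ordered by inclusion, form a graded
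poset called a \emph{subspace lattice}. Its incidence structure carries an
action of a quantum group. Watanabe \cite{W1,W2} discovered that fixing a
subspace or a full flag enlarges this to an action of a \emph{quantum affine
algebra}, and he conjectured that the same happens for every flag. In this
paper we prove the conjecture, and we determine exactly how far the result
extends from $\hsl_2$ to $\hsl_n$.

We first describe what is known. Let $P$ be the subspace lattice of a space $H$
of dimension $N$ over $\mathbb{F}_q$, and put $v=q^{1/2}$. The lowering matrix
$L$, the raising matrix $R$ and the projections onto the ranks of $P$ generate
the \emph{incidence algebra}, which is a quotient of $U_v(\fsl_2)$
\cite{T1,T2}. Now fix a flag
\begin{equation}\label{eq:flag}
0=x_0\subset x_1\subset\cdots\subset x_r=H,\qquad N_m=\dim x_m/x_{m-1}.
\end{equation}
Partition $P$ according to the numbers $\dim(y\cap x_m)$, and let $\cH$ be
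generated by $L$, $R$ and the projections onto the parts.

For $r=2$, Watanabe \cite{W1} constructed a homomorphism $U_v(\hsl_2)\to\cH$
which turns each irreducible $\cH$-module into a tensor product of two
evaluation modules. Huang \cite{Hu} later connected this case with the
Clebsch--Gordan coefficients of $U_v(\fsl_2)$. For $r=N$,
\cite[Theorems 13.1 and 13.5]{W2} give such a homomorphism, with evaluation
modules of dimension two as the factors. The conjecture is stated in the
introduction of \cite{W2} and concerns the remaining range $2<r<N$.

Our first main result, Theorem \ref{thm:main1}, settles it. Let $Q$ be the
stabilizer of the flag in $\GL(H)$. For nonzero scalars
$\alpha_1,\dots,\alpha_r$ we write down a homomorphism $U_v(\hsl_2)\to\cH$,
extending the one from $U_v(\fsl_2)$, such that
\[
\mathbb{C}P\cong\bigoplus_A M_A\otimes
\bigl(S_{d_1}(\alpha_1)\otimes\cdots\otimes S_{d_r}(\alpha_r)\bigr).
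\]
Here $A=(a_{lm})$ runs over the upper triangular $r\times r$ matrices of
nonnegative integers for which all $d_m=N_m-\sum_l(a_{lm}+a_{ml})$ are
nonnegative, and $S_d(\alpha)$ is the evaluation module of dimension $d+1$. The
$M_A$ are pairwise nonisomorphic irreducible $Q$-modules, whose dimensions are
given by a product formula. If all $|\alpha_m|=1$, every tensor product in
parentheses is irreducible.

Our second main result, Theorem \ref{thm:main2}, treats all ranks. Replace $P$
by the set of chains $0=y_0\subseteq\cdots\subseteq y_n=H$, so that $n=2$ is the
subspace lattice. Then $U_v(\fsl_n)$ acts on $\mathbb{C}P$ \cite{BLM}, and $\cH$
is defined as before. We prove that this action extends to a homomorphism
$U_v(\hsl_n)\to\cH$ preserving the irreducibility of all modules if and only if
\begin{equation}\label{eq:list}
n=2,\quad\text{or}\quad r=1,\quad\text{or}\quad (n,r)=(3,2),\quad\text{or}\quad
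r=2\text{ and }\min(N_1,N_2)=1.
\end{equation}
For $(n,r)=(3,2)$ the irreducible modules are tensor products of three
evaluation modules, although the flag has only two steps. By the classification
in \cite{MWZ}, which our proofs do not use, \eqref{eq:list} is also the
condition for $P\times P\times\GL(H)/Q$ to have finitely many $\GL(H)$-orbits
over an algebraically closed field.

Several parts of this picture are known from the side of group actions. The
$Q$-fixed vectors, which form the summand $A=0$ above, give a familiar
realization of a tensor product \cite{GL,Sa}. For $n=2$, the action of $Q$ was
analyzed by Dunkl \cite{Du} when $r=2$, and the action of the unitriangular
group by Guo \cite{Gu}. The last case of \eqref{eq:list} is the mirabolic one.
The modules that appear there were found for generic $v$ by Rosso \cite{Ro} and
by Goyal and Rosso \cite{GR}, and we include a short proof only to complete the
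classification.

The proof in \cite{W2} uses additive characters on whole Schubert cells,
together with rook placements. We use instead the characters of one abelian
unipotent radical at a time. For subspaces this idea goes back to \cite{Du},
and Srinivasan \cite{Sr} applied it inductively to a hyperplane. Our point is
that, for every $n$, the lowering matrices act on each character space by a
truncation of the comultiplication. This one formula yields both the positive
and the negative results.

Sections \ref{sec:H} and \ref{sec:U} introduce $\cH$ and the action of
$U_v(\fsl_n)$, and Section \ref{sec:F} proves the formula just mentioned.
Sections \ref{sec:two}--\ref{sec:bad} describe the $\cH$-modules. Section
\ref{sec:aff} collects the facts we need about $U_v(\hsl_n)$. The main theorems
are in Section \ref{sec:main}.

\section{Chains of subspaces and the algebra $\cH$}\label{sec:H}

We fix a prime power $q$ and an integer $n\ge2$, and write $v=q^{1/2}>1$ and
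$\mathbb{N}=\{0,1,\dots\}$. All modules are finite-dimensional. Let
$\epsilon_1,\dots,\epsilon_n$ be the standard orthonormal basis of
$\mathbb{Z}^n$. For $1\le i<n$ put $\beta_i=\epsilon_i-\epsilon_{i+1}$ and
$\omega_i=\epsilon_1+\cdots+\epsilon_i$.

A \emph{chain} in a finite $\mathbb{F}_q$-space $H$ is a sequence of subspaces
$0=y_0\subseteq y_1\subseteq\cdots\subseteq y_n=H$. Its \emph{weight} is
$(\dim y_i/y_{i-1})_{i=1}^n$. A vector of $y_i\setminus y_{i-1}$ \emph{enters
$y$ at step $i$}. Let $P(H)$ be the set of chains, and let $V(H)$ be the complex
vector space with orthonormal basis $P(H)$. For $1\le i<n$, the \emph{lowering
matrix} $L_i$ sends $y$ to the sum of the chains obtained by replacing $y_i$
with a hyperplane of $y_i$ containing $y_{i-1}$. The \emph{raising matrix} $R_i$
is its adjoint.

We fix $H$ of dimension $N\ge1$ and a flag \eqref{eq:flag}, with stabilizer $Q$
and \emph{type} $(N_1,\dots,N_r)$, and put $V=V(H)$. The \emph{location} of a
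chain $y$ is $\mu=(\mu^1,\dots,\mu^r)$, where $\mu^m$ is the weight of the chain
induced by $y$ on $x_m/x_{m-1}$. A chain and a flag have a common adapted basis,
so two chains have the same location exactly when they lie in one $Q$-orbit. Let
$E^*_\mu$ be the projection onto the span of the chains at location $\mu$. We
say that the vectors of $E^*_\mu V$ have location $\mu$.

\begin{defi}
Let $\cH\subseteq\End V$ be the algebra generated by all $L_i$, $R_i$ and
$E^*_\mu$. Let $\cC=\End_QV$.
\end{defi}

We have $\cH\subseteq\cC$. Both algebras are closed under adjoints, so they are
semisimple and each of their irreducible modules occurs in $V$.

If $z$ occurs in $L_iy$, its location arises from that of $y$ by subtracting
$\beta_i$ from exactly one component $\mu^m$. Sorting the terms by $m$ gives
$L_i=\sum_mL_{i,m}$ with $L_{i,m}\in\cH$. Let $R_{i,m}$ be the adjoint of
$L_{i,m}$. For $n=2$ and $r=N$ these are the generators used in \cite{W2}.

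\section{The $U_v(\fsl_n)$-action on $V$}\label{sec:U}

Let $\bU=U_v(\fsl_n)$. It has generators $e_i,f_i,k_i^{\pm1}$ $(1\le i<n)$,
where the $k_i$ commute, the quantum Serre relations hold, and
\[
k_ie_jk_i^{-1}=v^{(\beta_i,\beta_j)}e_j,\quad
k_if_jk_i^{-1}=v^{-(\beta_i,\beta_j)}f_j,\quad
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{v-v^{-1}}.
\]
Our $\bU$-modules have type 1: they are sums of weight spaces $W_a$, with
$a\in\mathbb{Z}^n$ taken modulo $(1,\dots,1)$, and $k_i=v^{h_i}$, where $h_i$
acts on $W_a$ as $a_i-a_{i+1}$. Such modules are semisimple and determined by
their characters. For a partition $\lambda$ with at most $n$ parts, let
$S_\lambda$ be the irreducible module of highest weight $\lambda$. Its character
is the Schur polynomial of $\lambda$. We write $S_d$ for $S_{(d)}$. A module
with an inner product is \emph{unitary} if $e_i$ is adjoint to $f_i$ and $h_i$
is self-adjoint.

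We use the symmetric comultiplication. On $W_1\otimes\cdots\otimes W_t$ the
weights add, and
\begin{equation}\label{eq:cop}
f_i=\sum_{p=1}^tf_i^{[p]},\qquad
f_i^{[p]}=(v^{-h_i/2})^{\otimes(p-1)}\otimes f_i\otimes(v^{h_i/2})^{\otimes(t-p)},
\end{equation}
with the same formula for $e_i$. Tensor products of unitary modules are unitary.

\begin{thm}[\cite{BLM}]\label{thm:BLM}
The space $V(H)$ is a unitary $\bU$-module in which a chain $y$ of weight $a$ is
a vector of weight $a$, and
\[
e_iy=v^{(1-a_i-a_{i+1})/2}R_iy,\qquad f_iy=v^{(1-a_i-a_{i+1})/2}L_iy.
\]
The image of $\bU$ is $\End_{\GL(H)}V(H)$.
\end{thm}

We have rescaled the weight spaces of \cite{BLM} to make the action unitary. The
theorem gives a homomorphism $\bU\to\cH$. We write $f_i=\sum_mf_{i,m}$ for the
decomposition corresponding to $L_i=\sum_mL_{i,m}$. The $\GL(H)$-fixed vectors
of $V(H)$, one for each weight up to scalars, form a copy of $S_{\dim H}$.

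The following lemma recovers the factors of a tensor product.

\begin{lem}\label{lem:sep}
Let $W=W_1\otimes\cdots\otimes W_t$ with unitary factors. Let
$\cA\subseteq\End W$ be an algebra which is closed under adjoints and contains
the image of $\bU$. Suppose that for each $1\le s<t$ there is an index $i$ with
$f_i^{[1]}+\cdots+f_i^{[s]}\in\cA$. Then $\cA$ contains the image of
$\bU^{\otimes t}$.
\end{lem}

\begin{proof}
Fix $s$. Write $h_i=h_i'+h_i''$, where $h_i'$ comes from the first $s$ factors.
Let $f_i'=\sum_{p\le s}f_i^{[p]}$, with adjoint $e_i'$. By \eqref{eq:cop},
\[
v^{h_i}-(v-v^{-1})[e_i',f_i']=v^{h_i''-h_i'}.
\]
Any function of a diagonalizable matrix is a polynomial in it. Hence
$f_i'\in\cA$ implies $h_i'\in\cA$. This in turn implies
$f_j'=[h_i',f_j]\in\cA$ for $|i-j|=1$. Thus all $h_j'$ lie in $\cA$. Varying
$s$, we find that $\cA$ contains the action $h_j^{(p)}$ of $h_j$ on each single
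factor. It then contains $f_j^{[p]}=-\frac12[h_j^{(p)},f_j]$ and its adjoint,
and the diagonal factors in \eqref{eq:cop} can be divided out.
\end{proof}

\section{The $L_i$- and $R_i$-actions on character spaces}\label{sec:F}

Fix a nontrivial additive character $\chi$ of $\mathbb{F}_q$. The flag plays no
role in the first lemma. Let $H=H'\oplus H''$, and let $u\in U=\Hom(H'',H')$ act
on $H$ as $1+u$. For $\phi\in\Hom(H',H'')$, let $V^\phi\subseteq V(H)$ be the
subspace on which each $u$ acts as $\chi(\tr\phi u)$. Then
$V(H)=\bigoplus_\phi V^\phi$. Call $(y',y'')\in P(H')\times P(H'')$
\emph{admissible} for $\phi$ if
\[
\phi(y'_i)\subseteq y''_{i-1}\qquad(1\le i\le n).
\]

\begin{lem}\label{lem:F}
The orthogonal projection of the chain $y'\oplus y''$ to $V^\phi$ is nonzero
exactly when $(y',y'')$ is admissible. These projections, divided by their
norms, form an orthonormal basis $[y',y'']$ of $V^\phi$. If $y',y''$ have
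weights $a',a''$, then
\[
L_i[y',y'']=v^{a''_i}[L_iy',y'']+v^{a'_{i+1}}[y',L_iy''],
\]
where the bracket is zero on inadmissible pairs and is extended bilinearly.
\end{lem}

\begin{proof}
A chain $y$ induces chains $y'$ on $H'$ and $y''$ on $H/H'=H''$. By lifting to
$y$ a basis adapted to $y''$, we see that the chains inducing $(y',y'')$ form
the $U$-orbit $O(y',y'')$ of $y'\oplus y''$. The stabilizer of $y'\oplus y''$
consists of the $u$ with $u(y''_j)\subseteq y'_j$ for all $j$. In adapted bases
it is spanned by the matrix units which take a vector entering $y''$ at step $j$
to one entering $y'$ at a step $k\le j$. Therefore
\begin{equation}\label{eq:orbit}
|O(y',y'')|=q^{\sum_{k>j}a'_ka''_j},
\end{equation}
and $\chi(\tr\phi u)$ is trivial on the stabilizer exactly when the pair is
admissible. This proves the first two assertions.

If $z$ occurs in $L_iy$, then either $z''=y''$ and $z'$ occurs in $L_iy'$, or
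$z'=y'$ and $z''$ occurs in $L_iy''$. In the first case each $z\in O(z',y'')$
occurs in $L_iy$ for exactly one $y\in O(y',y'')$, given by $y_i=z_i+y_i'$. In
the second case each $y\in O(y',y'')$ produces exactly one $z\in O(y',z'')$,
given by $z_i=y_i\cap(H'\oplus z_i'')$. In both cases the incidence between the
two orbits is the graph of a $U$-equivariant map which preserves the base
points. If both pairs are admissible, the matrix entry of $L_i$ between the two
unit vectors is thus the square root of the size of a fiber. By
\eqref{eq:orbit}, this size is $q^{a_i''}$ in the first case and $q^{a'_{i+1}}$
in the second.
\end{proof}

We now iterate. Consider a decomposition $H=H_1\oplus\cdots\oplus H_t$ with a
sequence of linear maps
\[
\Phi=\bigl(H_1\xrightarrow{\phi_1}H_2\longrightarrow\cdots
\xrightarrow{\phi_{t-1}}H_t\bigr),
\]
and put $\phi_0=\phi_t=0$. A tuple $(y^1,\dots,y^t)\in\prod_pP(H_p)$ is
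\emph{admissible} if each consecutive pair is. A \emph{splitting} of $\Phi$ is a
decomposition $H_p=H'\oplus H''$ such that
$\im\phi_{p-1}\subseteq H'\subseteq\ker\phi_p$ and
$H_1\oplus\cdots\oplus H_{p-1}\oplus H'$ is comparable with every $x_m$. For
each $\psi\in\Hom(H',H'')$ it gives a longer sequence $\Phi_\psi$, in which
$H_p$ is replaced by $H'\xrightarrow{\psi}H''$. We consider only sequences
reached from $(H)$ by such steps.

\begin{prop}\label{prop:F}
Starting from $V^{(H)}=V$, each splitting gives a decomposition
$V^\Phi=\bigoplus_\psi V^{\Phi_\psi}$ into $\cC$-modules. The module $V^\Phi$
has an orthonormal basis $[y^1,\dots,y^t]$, indexed by the admissible tuples,
with the following properties.
\begin{enumerate}
\item[(i)] The vector $[y^1,\dots,y^t]$ has the location of
$y^1\oplus\cdots\oplus y^t$.
\item[(ii)] If $g\in\prod_p\GL(H_p)$ commutes with all $\phi_p$, then
$g[y^1,\dots,y^t]=[gy^1,\dots,gy^t]$.
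\item[(iii)] If $y^l$ has weight $a^l$, then
$f_i[y^1,\dots,y^t]=\sum_pv^{\gamma_p/2}[y^1,\dots,L_iy^p,\dots,y^t]$, where
inadmissible terms are zero and
\begin{equation}\label{eq:gamma}
\gamma_p=1-a^p_i-a^p_{i+1}-\sum_{l<p}(a^l_i-a^l_{i+1})+\sum_{l>p}(a^l_i-a^l_{i+1}).
\end{equation}
The same holds with $e_i,R_i$ in place of $f_i,L_i$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $t$. Identify $V^\Phi$ with the span of the admissible
tuples in $\bigotimes_pV(H_p)$. For a splitting of $H_p$, the group
$\Hom(H'',H')$ lies in $Q$ and commutes with the maps of $\Phi$. By (ii) it acts
on $V^\Phi$ through the $p$-th factor. Let the $V^{\Phi_\psi}$ be its character
spaces, which are $\cC$-modules.

Admissibility for $\Phi$ depends on $y^p$ only through the induced chains
$y',y''$. Hence a vector $y^1\otimes\cdots\otimes[y',y'']\otimes\cdots\otimes y^t$
lies in $V^\Phi$ if the longer tuple is admissible for $\Phi_\psi$, and is
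orthogonal to $V^\Phi$ otherwise. This gives the basis, and (i) and (ii) are
inherited. By Lemma \ref{lem:F} and induction, the coefficient of the $p$-th
term in $L_i[y^1,\dots,y^t]$ is $v$ raised to
$\sum_{l<p}a^l_{i+1}+\sum_{l>p}a^l_i$. The normalization in Theorem
\ref{thm:BLM} gives \eqref{eq:gamma}. For $e_i$, take adjoints.
\end{proof}

If all $\phi_p$ vanish, (iii) is the action \eqref{eq:cop} on
$\bigotimes_pV(H_p)$. For other maps we shall look at the row of pairs
\[
(a^1_i,a^1_{i+1}),\ (a^2_i,a^2_{i+1}),\ \dots,\ (a^t_i,a^t_{i+1}).
\]
The neighboring entries $a^l_{i+1}$ and $a^{l+1}_i$ have opposite signs in
\eqref{eq:gamma}, for every $p$. So subtracting the same number from both
changes neither the $\gamma_p$ nor the eigenvalue of $h_i$. We call this
operation \emph{cancellation}.

\section{The $\cH$-modules for a subspace lattice}\label{sec:two}

In this section $n=2$. We identify a chain with the subspace $y=y_1$, and its
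location with $(\dim(y\cap x_m)-\dim(y\cap x_{m-1}))_{m=1}^r$. For the sake of
induction we allow $N_m=0$. Let $u_0,\dots,u_d$ be a basis of $S_d$ with
$h_1u_j=(2j-d)u_j$, and put $\qf{k}=\prod_{j=1}^k(q^j-1)$.

For an upper triangular $r\times r$ matrix $A=(a_{lm})$ over $\mathbb{N}$, let
$b_m$ and $c_m$ be the sums of its $m$-th row and $m$-th column, and let
$d_m=N_m-b_m-c_m$. Let $\cM$ be the set of those $A$ with all $d_m\ge0$.

\begin{thm}\label{thm:dec}
We have $V\cong\bigoplus_{A\in\cM}M_A\otimes W_A$, where the $M_A$ are pairwise
nonisomorphic irreducible $Q$-modules and the $W_A$ are the irreducible
$\cC$-modules. There is a $\bU$-module isomorphism
$W_A\cong S_{d_1}\otimes\cdots\otimes S_{d_r}$ under which
$u_{j_1}\otimes\cdots\otimes u_{j_r}$ has location $(c_m+j_m)_{m=1}^r$. Moreover
\begin{equation}\label{eq:dim}
\dim M_A=q^{\eta(A)}\prod_{m=1}^r\frac{(q^{d_m+1}-1)\qf{N_m}}{\qf{a_{mm}+d_m+1}}
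\prod_{l\le m}\frac1{\qf{a_{lm}}},
\end{equation}
where
\[
\eta(A)=\sum_l\left(a_{ll}+\binom{b_l-a_{ll}}2\right)
+\sum_{l<m<p}a_{lp}\,(N_m-a_{1m}-\cdots-a_{lm}).
\]
\end{thm}

\begin{proof}
For $r=1$ the decomposition follows from Theorem \ref{thm:BLM} and the double
centralizer theorem. Here $A=(a)$ with $2a\le N$. Counting weights gives
$\dim M_A=\binom Na_q-\binom N{a-1}_q$, which equals \eqref{eq:dim}.

Let $r\ge2$. Choose a complement $H''$ of $x_1$, and let $Q''$ be the stabilizer
of the flag induced on $H''$. Then $Q=U\rtimes\Lambda$, where $U=\Hom(H'',x_1)$
and $\Lambda=\GL(x_1)\times Q''$. Let $\phi\colon x_1\to H''$, let
$(a_{12},\dots,a_{1r})$ be the location of $\im\phi$, and let
$k=\sum_{m>1}a_{1m}$ be the rank of $\phi$. These numbers classify the
$\Lambda$-orbits of maps $\phi$, and are subject only to $a_{1m}\le N_m$ and
$k\le N_1$. Counting the images, and then the surjections onto a given image,
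shows that the orbit has size
\begin{equation}\label{eq:size}
q^{\sum_{1<m<p}(N_m-a_{1m})a_{1p}}
\prod_{m>1}\frac{\qf{N_m}}{\qf{a_{1m}}\qf{N_m-a_{1m}}}
\cdot q^{\binom k2}\frac{\qf{N_1}}{\qf{N_1-k}}.
\end{equation}

A pair of subspaces $(y',y'')$ is admissible exactly when $y'\subseteq\ker\phi$
and $y''\supseteq\im\phi$. By cancellation of $k$, the map
$[y',y'']\mapsto y'\otimes(y''/\im\phi)$ is a $\bU$-module isomorphism
\begin{equation}\label{eq:step}
V^\phi\cong V(\ker\phi)\otimes V(\coker\phi).
\end{equation}
It commutes with the stabilizer $\Lambda_\phi$ of $\phi$. The flag induced on
$\coker\phi$ has type $(N_m-a_{1m})_{m>1}$, and the location of $y''$ is that of
$y''/\im\phi$ plus $(a_{1m})_{m>1}$. Let $\overline Q$ be the stabilizer of this
flag. The map $\Lambda_\phi\to\GL(\ker\phi)\times\overline Q$ is onto. Indeed, a
basis of $H''$ adapted to both $\im\phi$ and the flag identifies $\coker\phi$
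with a complement of $\im\phi$, and we may extend by the identity on $\im\phi$
and on a complement of $\ker\phi$.

Apply the case $r=1$ to $\ker\phi$, with label $a_{11}$. Apply the induction
hypothesis to $\coker\phi$, with label $(a_{lm})_{2\le l\le m}$. This decomposes
\eqref{eq:step} into pairwise nonisomorphic irreducible $\Lambda_\phi$-modules,
whose multiplicity spaces are $S_{d_1}\otimes\cdots\otimes S_{d_r}$ with the
stated locations. As the orbit of $\phi$ varies, the labels run through $\cM$.

Finally we use the description of the irreducible representations of a
semidirect product with abelian normal subgroup \cite[Section 8.2]{Se}. Inducing
these modules from $U\Lambda_\phi$ to $Q$, with one $\phi$ from each orbit,
gives pairwise nonisomorphic irreducible modules $M_A$. They exhaust $V$ and
have the same multiplicity spaces. Multiplying \eqref{eq:size} by the two
dimensions known by induction gives \eqref{eq:dim}.
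\end{proof}

\begin{cor}\label{cor:two}
On $W_A$ we have $f_{1,m}=f_1^{[m]}$, and $W_A$ is an irreducible $\cH$-module.
Two of the $W_A$ are isomorphic over $\cH$ exactly when the matrices have the
same row sums $b$ and column sums $c$. Thus the irreducible $\cH$-modules
correspond to the pairs $b,c\in\mathbb{N}^r$ such that
\[
b_m+c_m\le N_m,\qquad c_1+\cdots+c_m\le b_1+\cdots+b_m\qquad(1\le m\le r)
\]
and $\sum_mb_m=\sum_mc_m$. The multiplicity of such a module in $V$ is the sum
of \eqref{eq:dim} over the matrices $A$ with these row and column sums.
\end{cor}

\begin{proof}
The summand $f_1^{[m]}$ is the part of $f_1$ which lowers the $m$-th coordinate
of the location, so it equals $f_{1,m}$. Lemma \ref{lem:sep} gives
irreducibility. The action of $\cH$ on $W_A$ is determined by $c$ and $d$.
Conversely, the set $\prod_m\{c_m,\dots,c_m+d_m\}$ of locations determines $c$
and $d$. The conditions on $b,c$ are clearly necessary. If they hold, list the
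row indices in increasing order with multiplicities $b$, and the column indices
with multiplicities $c$. Pairing the two lists term by term gives an upper
triangular matrix with these sums.
\end{proof}

For a full flag, the matrices in $\cM$ are rook placements, and $c$ and
$\{m\mid d_m=0\}$ are the endpoint and the shape of \cite{W2}.

\section{The $\cH$-modules for one fixed subspace}\label{sec:one}

In this section $r=2$.

\begin{lem}\label{lem:same}
Let $Y\subseteq V$ be a $\cC$-module which, as a unitary $\bU$-module, is
$Y_1\otimes\cdots\otimes Y_t$. Suppose that the image of $\cH$ in $\End Y$
satisfies the hypothesis of Lemma \ref{lem:sep}. Suppose also that a subgroup
$G_1\times\cdots\times G_t$ of $Q$ acts on $Y$ factor by factor, and that
$\End_{G_p}Y_p$ is the image of $\bU$ for each $p$. Then $\cH$, $\cC$ and
$\bU^{\otimes t}$ have the same image in $\End Y$.
\end{lem}

\begin{proof}
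The image of $\cC$ lies in $\bigotimes_p\End_{G_p}Y_p$, which is the image of
$\bU^{\otimes t}$. By Lemma \ref{lem:sep}, this lies in the image of
$\cH\subseteq\cC$.
\end{proof}

\begin{prop}\label{prop:three}
Let $n=3$. Every irreducible $\cC$-module is irreducible over $\cH$. As
$\bU$-modules they are the products $S_\lambda\otimes S_\nu^*\otimes S_\kappa$,
where $\lambda,\nu,\kappa$ have at most three parts and
\[
N_1=|\lambda|+|\nu|+2\sigma+\tau,\qquad N_2=|\kappa|+|\nu|+\sigma+2\tau
\]
for some $\sigma,\tau\in\mathbb{N}$.
\end{prop}

\begin{proof}
Split $H=x_1\oplus H''$. For each $\phi\colon x_1\to H''$, split
$x_1=\ker\phi\oplus B$ and $H''=\im\phi\oplus H_4$, and identify $\im\phi$ with
$B$. Then $V$ is a direct sum of modules $V^\Phi$ with
\[
\Phi=\bigl(H_1\xrightarrow{\psi}B\xrightarrow{1}B\xrightarrow{\xi}H_4\bigr).
\]
A tuple is admissible exactly when $y^2_1=0$, $y^3_2=B$ and
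\[
y^1_2\subseteq\ker\psi,\qquad
\im\psi\subseteq y^2_2\subseteq y^3_1\subseteq\ker\xi,\qquad
\im\xi\subseteq y^4_1.
\]
We may therefore assume $\xi\psi=0$. The admissible tuples then correspond to
arbitrary triples of chains in
\[
X_1=\ker\psi,\qquad X_2=\ker\xi/\im\psi,\qquad X_3=\coker\xi,
\]
where the middle chain comes from $y^2_2\subseteq y^3_1$. Let these chains have
weights $a,b,c$, and let $\psi,\xi$ have ranks $\sigma,\tau$. The weights of
$y^1,\dots,y^4$ are
\begin{gather*}
(a_1,\,a_2,\,a_3+\sigma),\qquad(0,\,\sigma+b_1,\,b_2+b_3+\tau),\\
(\sigma+b_1+b_2,\,b_3+\tau,\,0),\qquad(\tau+c_1,\,c_2,\,c_3).
\end{gather*}
After cancellation, the rows of pairs become
\begin{align*}
i=1&:\quad(a_1,a_2),\ (0,0),\ (b_2,b_3),\ (c_1,c_2),\\
i=2&:\quad(a_2,a_3),\ (b_1,b_2),\ (0,0),\ (c_2,c_3).
\end{align*}
Among admissible tuples, $L_1$ cannot change $y^2$, and its action on $y^3$ is
the action of $L_2$ on the middle chain. Likewise $L_2$ cannot change $y^3$, and
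its action on $y^2$ is that of $L_1$ on the middle chain. Proposition
\ref{prop:F}(iii) now gives
\[
V^\Phi\cong V(X_1)\otimes V(X_2)'\otimes V(X_3),
\]
where the prime denotes the twist by the automorphism of $\bU$ exchanging the
indices $1$ and $2$. This twist takes $S_\nu$ to $S_\nu^*$.

Since $x_1$ is the sum of the first two terms of $\Phi$, we have
$f_{1,1}=f_1^{[1]}$ and $f_{2,1}=f_2^{[1]}+f_2^{[2]}$. After choosing
complements, $\prod_p\GL(X_p)$ becomes a subgroup of $Q$ commuting with the maps
of $\Phi$. So Lemma \ref{lem:same} applies, by Theorem \ref{thm:BLM}. The
constituents of $V(X_p)$ are labeled by all partitions of $\dim X_p$ with at
most three parts, and counting dimensions gives the two equations.
\end{proof}

The modules in the next proposition should be compared with those of
\cite{GR,Ro}.

\begin{prop}\label{prop:line}
Let $n\ge2$ and $\min(N_1,N_2)=1$. Every irreducible $\cC$-module is irreducible
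over $\cH$, and is isomorphic over $\bU$ to some $S_{(1^k)}\otimes S_\lambda$.
\end{prop}

\begin{proof}
Suppose $N_1=1$. Split $H$ at $x_1$. As long as the last map of the sequence is
nonzero, split the last term at the image of that map. This decomposes $V$ into
modules $V^\Phi$, where $\Phi$ consists of $k\ge1$ lines joined by isomorphisms,
followed by the zero map to a space $X$.

A chain in a line is given by the step $j$ at which the line enters. The
admissible tuples are $(j_1,\dots,j_k,y)$ with $j_1>\cdots>j_k$ and $y\in P(X)$.
On the lines, $L_i$ replaces $i$ by $i+1$, and the result is admissible only if
$i+1$ was absent. If $i+1$ and $i$ are both present, they give adjacent pairs
$(0,1),(1,0)$, which cancel. This is the usual action on $S_{(1^k)}$ in its
basis of $k$-subsets, so $V^\Phi\cong S_{(1^k)}\otimes V(X)$. Only $j_1$ can
become $n$, so $f_{n-1,1}=f_{n-1}^{[1]}$. Apply Lemma \ref{lem:same} with the
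group $1\times\GL(X)$.

If $N_2=1$, split $H$ at $x_1$, and then repeatedly split the first term at the
kernel of the first map. In the same way $V^\Phi\cong V(X)\otimes S_{(1^k)}$.
Only the last line can enter at step $1$, so $f_{1,1}=f_1^{[1]}$, and Lemma
\ref{lem:same} applies again.
\end{proof}

\section{The $\cH$-modules in the remaining cases}\label{sec:bad}

Let $W$ be a $\bU$-module with a weight $\lambda$ that dominates all its
weights. Then $W^{(i)}=\bigoplus_{k\ge0}W_{\lambda-k\beta_i}$ is a module for
the copy of $U_v(\fsl_2)$ generated by $e_i,f_i,k_i^{\pm1}$.

\begin{defi}
We call $W$ \emph{oversized} if there are $c_{ij}\in\mathbb{N}$ such that each
$W^{(i)}$ is isomorphic to a tensor product of irreducible modules of dimensions
$c_{i1}+1,c_{i2}+1,\dots$, and
\[
\dim W>\prod_{i,j}\dim S_{c_{ij}\omega_i}.
\]
\end{defi}

We construct an oversized irreducible $\cH$-module whenever \eqref{eq:list}
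fails. We begin with two special types of flag.

\begin{lem}\label{lem:22}
Let $n\ge4$ and let the flag have type $(2,2)$. Write $H=B\oplus B$, with $x_1$
the first summand, and let $\phi$ be the identity of $B$. The space $Y$ of
$\GL(B)$-fixed vectors in $V^\phi$ is an irreducible $\cH$-module, isomorphic
over $\bU$ to $S_{(2,2)}\oplus S_{(1^4)}$. The matrices $f_{1,1}$ and
$f_{n-1,2}$ vanish on $Y$.
\end{lem}

\begin{proof}
An admissible pair has $y'_1=0$ and $y''_{n-1}=B$, which gives the last
assertion. The sums over the $\GL(B)$-orbits of admissible pairs form a basis of
$Y$. Choose a basis of $B$ adapted to both chains. The orbit is then described
by a multiset $\{ij,kl\}$, which records the steps at which each of the two
basis vectors enters $y'$ and $y''$. It is admissible exactly when $i>j$ and
$k>l$. So $Y$ has the character of $\mathrm{Sym}^2(\bigwedge^2\mathbb{C}^n)$,
which is that of $S_{(2,2)}\oplus S_{(1^4)}$.

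Suppose $Y$ is reducible over $\cH$. Then $S_{(1^4)}$ is an $\cH$-submodule. Its
weight space of weight $(1^4)$ is spanned by a vector $w$, which must have a
single location. For $i\le3$, the matrices $L_i$ and $R_i$ annihilate $w$. Hence
so do all $L_{i,m}$ and $R_{i,m}$, because they move $w$ to distinct locations.

The orbit sums of weight $(1^4)$ are $\{21,43\}$ at one location, and
$\{31,42\}$, $\{32,41\}$ at another. Shrinking a member of $y'$ preserves
admissibility, so
\[
L_{2,1}\{21,43\}\ne0,\qquad L_{3,1}\{32,41\}\ne0.
\]
Thus $w$ has the second location and involves $\{31,42\}$. At that location
$R_{2,1}$ enlarges $y'_2$ to the line $y'_3$, and the result is admissible
exactly when $y'_3=y''_1$. So $R_{2,1}$ annihilates $\{32,41\}$ but not
$\{31,42\}$. This contradicts $R_{2,1}w=0$.
\end{proof}

\begin{lem}\label{lem:1M1}
Let $n\ge3$ and let the flag have type $(1,M,1)$ with $M\ge1$. Write
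$H=x_1\oplus H''$ and $H''=B\oplus\ell$, where $x_2=x_1\oplus B$. Let $\phi$ map
$x_1$ onto $\ell$, and let $Y$ be the space of $\GL(B)$-fixed vectors in
$V^\phi$. Then, over $\bU$,
\[
Y\cong S_{(M+1,1)}\oplus S_{(M,1,1)}^{\oplus2}\oplus S_{(M-1,1,1,1)},
\]
where the last summand is absent if $M=1$ or $n=3$. If $w\in Y$ is a nonzero
vector of weight $(M+1,1)$, then $\cH w$ contains
$S_{(M+1,1)}\oplus S_{(M,1,1)}^{\oplus2}$. The matrices $f_{1,1}$ and
$f_{n-1,3}$ vanish on $Y$.
\end{lem}

\begin{proof}
The basis of $V^\phi$ consists of the $[i,z]$ with $z\in P(H'')$ and
$\ell\subseteq z_{i-1}$, where $i$ is the step at which $x_1$ enters. Always
$i>1$ and $z_{n-1}\not\subseteq B$, which gives the last assertion.

Let a nonzero $p\in\ell$ enter $z$ at step $j$, and let $k$ be least with
$z_k\not\subseteq B$. Then $k\le j<i$. If $k=j$, then $z$ is the direct sum of
$z\cap B$ and $z\cap\ell$, and its $\GL(B)$-orbit is determined by $j$ and the
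weight of $z\cap B$. If $k<j$, choose $b\in B$ with $p+b\in z_k$. Then $z$
arises from $z\cap B$ by adjoining $p+b$ from step $k$ on, and $b$ enters
$z\cap B$ at step $j$. The stabilizer of $z\cap B$ is transitive on such vectors
$b$. So the orbit is determined by $k$, $j$ and the weight of $z\cap B$, which
is subject only to having a positive $j$-th entry. Thus $Y$ has the character of
$(S_{(1^2)}\otimes S_M)\oplus(S_{(1^3)}\otimes S_{M-1})$, and Pieri's rule gives
the decomposition. In particular, the weight $(M,1,1)$ has multiplicity $4$.

We abbreviate $[i,z]$ to $[i;z_1,z_2]$ when $z_3=H''$. We may take
$w=[2;H'',H'']$. Let $F$ run over the hyperplanes of $H''$. Up to positive
factors, Lemma \ref{lem:F} gives
\begin{align*}
L_{1,3}L_{2,1}w&=[3;B,H''],&
L_{1,2}L_{2,1}w&=\sum_{F\ne B}[3;F,H''],\\
L_{2,1}L_{1,2}w&=\sum_{F\supseteq\ell}[3;F,H''],&
L_{2,2}L_{1,2}w&=\sum_{F\supseteq\ell}[2;F,F].
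\end{align*}
Some hyperplane contains $\ell$, and $\ell$ has $q^M\ge2$ complements. So these
four vectors are linearly independent. Hence $\cH w$ contains the whole weight
space $Y_{(M,1,1)}$, and therefore both copies of $S_{(M,1,1)}$.
\end{proof}

\begin{prop}\label{prop:bad}
Suppose that \eqref{eq:list} fails, and let $\cA$ be $\cH$ or $\cC$. Then some
irreducible $\cA$-module is oversized.
\end{prop}

\begin{proof}
Either $r=2$, $n\ge4$ and $N_1,N_2\ge2$, or else $r\ge3$ and $n\ge3$. In the
first case put $s=2$, and let $H^\circ$ be a space with a flag $x^\circ$ of type
$(2,2)$. In the second put $s=3$ and take the type $(1,N_2,1)$. Let $\cH^\circ$
be the algebra of this flag, and let $Y\subseteq V(H^\circ)$ be the module of
Lemma \ref{lem:22} or \ref{lem:1M1}.

The highest weight $\nu$ of $Y$ is $(2,2)$ or $(N_2+1,1)$, respectively. Its
weight space is spanned by one vector $w$. Every constituent $S_\kappa$ of $Y$
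other than $S_\nu$ has $\kappa_1<\nu_1$ and $\kappa_3>0$. Since
$S_M\otimes S_{(1,1)}\cong S_{(M+1,1)}\oplus S_{(M,1,1)}$, the two lemmas give
\begin{equation}\label{eq:big}
\dim\cH^\circ w>\dim S_{\nu_1-\nu_2}\cdot\dim S_{\nu_2\omega_2}.
\end{equation}

Write $H=H_1\oplus H^\circ\oplus H_s\oplus\cdots\oplus H_r$ in such a way that
\[
x_m=H_1\oplus x^\circ_m\quad(1\le m<s),\qquad
x_m=H_1\oplus H^\circ\oplus H_s\oplus\cdots\oplus H_m\quad(m\ge s),
\]
and put $t_m=\dim H_m\ge0$. With all maps zero, Proposition \ref{prop:F} gives a
$\cC$-module $V(H_1)\otimes V(H^\circ)\otimes V(H_s)\otimes\cdots\otimes V(H_r)$.
Take the $\GL(H_m)$-fixed vectors in each $V(H_m)$, and the subspace $Y$ of
$V(H^\circ)$. The resulting space
\[
Z=S_{t_1}\otimes Y\otimes S_{t_s}\otimes\cdots\otimes S_{t_r}
\]
is a joint eigenspace of a subgroup of $Q$ in that module, so it is a
$\cC$-module.

The location of a tensor in $Z$ is its location in $H^\circ$, with the weight of
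the factor $S_{t_m}$ added to the $m$-th component. By the vanishing assertions
of the two lemmas, on $Z$ we have
\[
f_1^{[1]}=f_{1,1},\qquad f_{n-1}^{[1]}+f_{n-1}^{[2]}=\sum_{m<s}f_{n-1,m}.
\]
The longer partial sums of the $f_i^{[p]}$ are $\sum_{l\le m}f_{i,l}$ for
$m\ge s$. By Lemma \ref{lem:sep}, the image of $\cH$ contains the action of
$\bU$ on each factor. It thus contains the weight projections of each $S_{t_m}$,
and hence the location projections of $Y$. So it contains the action of
$\cH^\circ$ on the factor $Y$.

The highest weight $\lambda=(N-\nu_2,\nu_2)$ of $Z$ has multiplicity one. Let
$W$ be the $\cA$-module generated by $Z_\lambda$. It is irreducible, because
$\cA$ is semisimple and $Z_\lambda$ lies in one irreducible summand. By the
previous paragraph,
\begin{equation}\label{eq:between}
S_{t_1}\otimes\cH^\circ w\otimes S_{t_s}\otimes\cdots\otimes S_{t_r}
\subseteq W\subseteq Z.
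\end{equation}
The weights of $Z^{(1)}$ are supported on the first two coordinates, and those
of $Z^{(2)}$ have the largest possible first coordinate. In both cases only the
constituent $S_\nu$ of $Y$ contributes. Therefore $W^{(1)}$ is a tensor product
of irreducible modules of dimensions $\nu_1-\nu_2+1$ and $t_m+1$
$(m=1,s,\dots,r)$, and $W^{(2)}$ is irreducible of dimension $\nu_2+1$. For
$i\ge3$ the module $W^{(i)}$ has dimension one. By \eqref{eq:big} and
\eqref{eq:between}, $W$ is oversized.
\end{proof}

\section{The quantum affine algebra $U_v(\hsl_n)$}\label{sec:aff}

The algebra $\hU=U_v(\hsl_n)$ has the presentation of Section \ref{sec:U} with
$0\le i<n$ and $\beta_0=\epsilon_n-\epsilon_1$. On an irreducible module the
central element $k_0k_1\cdots k_{n-1}$ acts as $\pm1$. The sign is reversed by
the automorphism that negates $k_0$ and $e_0$, and this automorphism fixes
$\bU$. So in studying restrictions to $\bU$ we may assume that the sign is $+$.

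Formula \eqref{eq:cop} applies to $i=0$ as well. Multiplication by $v^{(a,b)/2}$
on $W_a\otimes W'_b$ identifies our tensor product with that of \cite{CP1,W2},
in which $e_i$ acts as $e_i\otimes k_i+1\otimes e_i$ and $f_i$ as
$f_i\otimes1+k_i^{-1}\otimes f_i$.

Each $S_\lambda$ extends to a family of $\hU$-modules $S_\lambda(\alpha)$ with
$\alpha\ne0$, the \emph{evaluation modules} \cite{Ji}. For $n=2$ they are given
by $e_0=\alpha f_1$, $f_0=\alpha^{-1}e_1$ and $k_0=k_1^{-1}$. The \emph{string}
of length $d$ and center $\alpha$ is
$\{\alpha v^{d-1},\alpha v^{d-3},\dots,\alpha v^{1-d}\}$. Two strings are in
\emph{general position} if one contains the other or their union is not a
string. We use the following known results.

\begin{thm}\label{thm:CP}
\leavevmode
\begin{enumerate}
\item[(i)] \cite{Ch} A tensor product of evaluation modules is irreducible for
generic values of the parameters.
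\item[(ii)] \cite[Section 12.2]{CP2} The irreducible $\hU$-modules $W(\pi)$ of
type 1 are classified by tuples $\pi=(\pi_1,\dots,\pi_{n-1})$ of polynomials
with constant term $1$. The highest weight of $W(\pi)$ is
$\sum_i(\deg\pi_i)\omega_i$, and $W(\pi\pi')$ is a subquotient of
$W(\pi)\otimes W(\pi')$.
\item[(iii)] \cite[Theorems 4.8 and 4.11]{CP1} For $n=2$, the module
$\bigotimes_mS_{d_m}(\alpha_m)$ is irreducible exactly when the strings of
lengths $d_m$ and centers $\alpha_m$ are pairwise in general position. Every
$W(\pi)$ is such a product, and the zeros of $\pi_1$ are then a union, with
multiplicities, of strings of lengths $d_m$.
\item[(iv)] \cite[Section 2]{CP4} The $U_v(\fsl_2)$-module $W(\pi)^{(i)}$ is the
restriction of the irreducible $U_v(\hsl_2)$-module with polynomial $\pi_i$.
\item[(v)] \cite{CP3} If the zeros of $\pi_i$ form one string of length $c$ and
$\pi_j=1$ for $j\ne i$, then $W(\pi)\cong S_{c\omega_i}$ over $\bU$.
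\end{enumerate}
\end{thm}

\begin{lem}\label{lem:bound}
An oversized $\bU$-module extends neither to an irreducible $\hU$-module nor to
a tensor product of evaluation modules.
\end{lem}

\begin{proof}
Changing evaluation parameters does not change the restriction to $\bU$. By (i),
it is therefore enough to show that $W=W(\pi)$ is not oversized. Suppose each
$W^{(i)}$ is a tensor product of irreducible modules of dimensions $c_{ij}+1$.
Up to a monomial, its character is $\prod_j(1+z+\cdots+z^{c_{ij}})$. This
polynomial determines the nonzero $c_{ij}$: the largest order of a root of unity
among its zeros is $\max_jc_{ij}+1$, and we may divide by that factor and
repeat. By (iii) and (iv), the zeros of $\pi_i$ are a union of strings of
lengths $c_{ij}$. By (ii) and (v), $W$ is a subquotient of a module of dimension
$\prod_{i,j}\dim S_{c_{ij}\omega_i}$.
\end{proof}

\section{The algebra $\cH$ and the quantum affine algebra}\label{sec:main}

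Let $n=2$ first. Define $K,D_0,\dots,D_r\in\cH$ by $Ky=q^{\dim y-N/2}y$ and
\[
D_m=K-(v-v^{-1})v^{1-N}\sum_{l=1}^m(R_{1,l}L_{1,l}-L_{1,l}R_{1,l}).
\]

\begin{thm}\label{thm:main1}
Let $n=2$, let the flag be arbitrary, and let $\alpha_1,\dots,\alpha_r$ be
nonzero scalars. The $D_m$ are commuting positive definite matrices, and there
is a homomorphism $U_v(\hsl_2)\to\cH$ with $k_1\mapsto K$, $k_0\mapsto K^{-1}$
and
\begin{align*}
e_1&\mapsto v^{(1-N)/2}R_1,&
e_0&\mapsto v^{(1-N)/2}\sum_{m=1}^r\alpha_m(D_{m-1}D_m)^{-1/2}L_{1,m},\\
f_1&\mapsto v^{(1-N)/2}L_1,&
f_0&\mapsto v^{(1-N)/2}\sum_{m=1}^r\alpha_m^{-1}(D_{m-1}D_m)^{-1/2}R_{1,m}.
\end{align*}
Under this homomorphism, the irreducible $\cH$-module $W_A$ becomes
\[
S_{d_1}(\alpha_1)\otimes\cdots\otimes S_{d_r}(\alpha_r).
\]
It is irreducible over $U_v(\hsl_2)$ exactly when the strings of lengths $d_m$
and centers $\alpha_m$ are pairwise in general position. If all $|\alpha_m|=1$,
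this holds for every $A$, and $\End_QV$ is generated by the images of
$U_v(\hsl_2)$ and of the center of $\mathbb{C}Q$.
\end{thm}

\begin{proof}
It suffices to work on each $W_A$. Write $h_{<m},h_{\le m},h_{>m}$ for the
action of $h_1$ on the indicated tensor factors. By Corollary \ref{cor:two}, the
matrices $v^{(1-N)/2}L_{1,m}$ and $v^{(1-N)/2}R_{1,m}$ act as $f_1^{[m]}$ and
$e_1^{[m]}$. By \eqref{eq:cop},
\[
(v-v^{-1})[e_1^{[m]},f_1^{[m]}]=v^{h_{>m-1}-h_{\le m-1}}-v^{h_{>m}-h_{\le m}}.
\]
The sum defining $D_m$ telescopes, so $D_m$ acts as $v^{h_{>m}-h_{\le m}}$. Thus
the self-adjoint matrices $D_m$ commute and have positive eigenvalues. The
matrix $(D_{m-1}D_m)^{-1/2}$ therefore lies in $\cH$, and it acts as
$v^{h_{<m}-h_{>m}}$. Multiplication by it reverses the signs of the exponents in
$f_1^{[m]}$ and $e_1^{[m]}$. Since $h_0=-h_1$, the proposed images of $e_0$ and
$f_0$ act by \eqref{eq:cop} on the stated tensor product. This proves that the
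homomorphism exists and identifies $W_A$.

The criterion for irreducibility is Theorem \ref{thm:CP}(iii). Let all
$|\alpha_m|=1$. If the union of two of the nonempty strings is a string, the
ratio of their centers is a power of $v>1$. So the centers coincide and the
lengths have the same parity, and one string contains the other. Finally, the
center of $\mathbb{C}Q$ supplies the projections onto the summands
$M_A\otimes W_A$, and $U_v(\hsl_2)$ maps onto each $\End W_A$ by Burnside's
theorem.
\end{proof}

For a full flag every $d_m$ is $0$ or $1$, and we recover the modules of
\cite[Theorem 13.5]{W2}. We conclude with the theorem for all ranks.

\begin{thm}\label{thm:main2}
Let $n\ge2$, let the flag have type $(N_1,\dots,N_r)$ with all $N_m\ge1$, and
let $\cA$ be $\cH$ or $\End_QV$. The following are equivalent.
\begin{enumerate}
\item[(i)] The homomorphism $U_v(\fsl_n)\to\cA$ extends to $U_v(\hsl_n)$ in such
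a way that every irreducible $\cA$-module remains irreducible.
\item[(ii)] It extends to $U_v(\hsl_n)$ in such a way that every irreducible
$\cA$-module becomes a tensor product of evaluation modules.
\item[(iii)] We have $n=2$, or $r=1$, or $(n,r)=(3,2)$, or $r=2$ and
$\min(N_1,N_2)=1$.
\end{enumerate}
When these hold, every irreducible $\End_QV$-module is irreducible over $\cH$,
and a single homomorphism $U_v(\hsl_n)\to\cH$ satisfies both (i) and (ii).
\end{thm}

\begin{proof}
Assume (iii). Every irreducible $\cC$-module is irreducible over $\cH$, by
Corollary \ref{cor:two}, Theorem \ref{thm:BLM}, Proposition \ref{prop:three} or
Proposition \ref{prop:line}, according to the case. The same results express
each irreducible $\cH$-module $W$ as a tensor product of modules $S_\lambda$.
Extend the factors to evaluation modules with generic parameters. By Theorem
\ref{thm:CP}(i), $W$ becomes an irreducible $\hU$-module. Since
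$\cH\cong\prod_W\End W$, with one factor for each isomorphism class, these
actions define a homomorphism $\hU\to\cH$ extending the given one. It satisfies
(i) and (ii) for both choices of $\cA$.

If (iii) fails, Proposition \ref{prop:bad} gives an oversized irreducible
$\cA$-module. By Lemma \ref{lem:bound}, neither (i) nor (ii) holds.
\end{proof}

\end{document}
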